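\documentclass[12pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{parskip}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\nc}{\mathrm{nc}}
\newcommand{\cpt}{\mathrm{cpt}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Int}{Int}
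\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}

\title{Standard compact Clifford-Klein forms and bounded matrix coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $H$ and $L$ be reductive subgroups of a connected semisimple Lie group $G$ without compact factors. We give a short proof that $\fg=\fh+\fl$ whenever $L$ acts co-compactly on $G/H$. It rests on the Peter-Weyl theorem and on the fact that a bounded polynomial is constant. The theorem of Boche\'nski and Tralle on root decompositions of standard triples follows at once. So does the transitivity theorem of Mehdi and Olbrich, with the assumption of properness removed.
\end{abstract}

\section{Introduction}

\subsection{The problem}
Let $G$ be a connected semisimple real Lie group with finite center, for instance a linear one. We call a closed subgroup $H\subset G$ {\it reductive} if it has finitely many components and $\fg$ is a completely reducible $\fh$-module. A subgroup $L$ acts {\it co-compactly} on $G/H$ if $G=LCH$ for some compact set $C\subset G$.

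\begin{definition}[T. Kobayashi, \cite{kob}]
A triple $(G,H,L)$ with $H$ and $L$ reductive is {\it standard} if the action of $L$ on $G/H$ is proper and co-compact. When such an $L$ exists, one says that $G/H$ has a {\it standard compact Clifford-Klein form}.
\end{definition}

The classical examples come from decompositions $\fg=\fh+\fl$ with compact intersection. For simple $\fg$ these can be read off from Onishchik's classification.

\begin{theorem}[\cite{on}, \S4]\label{thm:table}
Let $\fg$ be a non-compact simple real Lie algebra, and let $\fh,\fl$ be proper semisimple subalgebras without compact ideals. Suppose that $\fg=\fh+\fl$ and that $\fh\cap\fl$ lies in the Lie algebra of a compact subgroup of $G$. Then, up to isomorphism and the interchange of $\fh$ and $\fl$, the triple $(\fg,\fh,\fl)$ appears in Table \ref{tab}.
\end{theorem}

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c||c|}
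\hline
$\fg$ & $\fh$ & $\fl$ & centralizer of $\fl$\\
\hline
$\mathfrak{su}(2,2n)$, $n\geq1$ & $\mathfrak{sp}(1,n)$ & $\mathfrak{su}(1,2n)$ & $\mathfrak{u}(1)$\\
$\mathfrak{so}(2,2n)$, $n\geq2$ & $\mathfrak{so}(1,2n)$ & $\mathfrak{su}(1,n)$ & $\mathfrak{u}(1)$\\
$\mathfrak{so}(4,4n)$, $n\geq1$ & $\mathfrak{so}(3,4n)$ & $\mathfrak{sp}(1,n)$ & $\mathfrak{sp}(1)$\\
$\mathfrak{so}(3,4)$ & $\fg_{2(2)}$ & $\mathfrak{so}(1,4)$ & $\mathfrak{so}(2)$\\
$\mathfrak{so}(8,8)$ & $\mathfrak{so}(7,8)$ & $\mathfrak{spin}(1,8)$ & $0$\\
$\mathfrak{so}(8,\mathbb{C})$ & $\mathfrak{so}(7,\mathbb{C})$ & $\mathfrak{spin}(1,7)$ & $0$\\
\hline
\end{tabular}
\caption{The symbol $\mathfrak{spin}$ marks an embedding by a (half-)spin representation. The other embeddings are the usual ones.}
\label{tab}
\end{table}

Every row gives a standard triple (see \cite{kob-y}). Boche\'nski and Tralle \cite{bt} studied the converse.

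\begin{question}\label{q}
Does every standard triple satisfy $\fg=\fh+\fl$?
\end{question}

Their main theorem describes the root spaces of a standard triple with $\fg\neq\fh+\fl$. They used it to settle the R-regular and the split cases, and treated further cases in \cite{bt2}. Mehdi and Olbrich \cite[Proposition 2.4]{mo} answered Question \ref{q} affirmatively for all $G$ without compact factors, using the topology of the Lagrangian Grassmannian. The purpose of this article is to give a simpler proof.

\subsection{Results}
For a reductive Lie algebra $\fr$ we write $\fr=\fr_\nc\oplus\fr_\cpt\oplus\fz(\fr)$. The three summands are the sum of the non-compact simple ideals, the sum of the compact simple ideals, and the center. Everything will be deduced from the following statement, in which the action need not be proper.

\begin{theorem}\label{thm:main}
Let $H,L\subset G$ be reductive subgroups such that $L$ acts co-compactly on $G/H$. Then
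$$\fg_\nc=\fh_\nc+\fl_\nc .$$
If $G$ has no compact factors, then $\fg=\fh+\fl$ and $L$ is transitive on $G/H$.
\end{theorem}

For semisimple $H$ and $L$, and $G$ without compact factors, the argument runs as follows. If $\fg\neq\fh+\fl$, the Peter-Weyl theorem for the compact real form provides a non-constant matrix coefficient of a finite-dimensional representation which is left $L$-invariant and right $H$-invariant. By co-compactness it is bounded on $G$. But it is a polynomial along every unipotent one-parameter subgroup, so it must be constant.

To state the main theorem of \cite{bt} we recall its setting. Let $B$ be the Killing form of $\fg$, and let the superscript $c$ denote complexification. One fixes a Cartan involution $\theta$ preserving $\fh$ and $\fl$, and compatible Iwasawa decompositions
$$\fg=\fk+\fa+\fn,\qquad \fh=\fk_h+\fa_h+\fn_h,\qquad \fl=\fk_l+\fa_l+\fn_l,$$
so that $\fa_h,\fa_l\subset\fa$ and $\fn_h,\fn_l\subset\fn$. Let $\Sigma_h$ be the system of restricted roots of $\fh$, with root spaces $\fh_\gamma$. Let $\fm_0$ be the centralizer of $\fa$ in $\fk$, let $M_0$ be the corresponding connected subgroup, and let $\ft$ be a Cartan subalgebra of $\fm_0$.

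The roots $\alpha$ of $\fg^c$ are taken with respect to $(\ft+\fa)^c$, and $\fg_\alpha=\mathbb{C}x_\alpha$ are their root spaces. A positive system $\Delta^+$ is chosen so that $\fn^c=\sum_{\alpha\in\Delta_m^+}\fg_\alpha$, where $\Delta_m^+=\{\alpha\in\Delta^+\mid\alpha|_\fa\neq0\}$. For $X\in\ft$ put
$$\Delta_p=\{\alpha\in\Delta_m^+\mid\alpha(iX)>0\},\qquad \Delta_n=\{\alpha\in\Delta_m^+\mid\alpha(iX)<0\},$$
$$\Delta_0=\{\alpha\in\Delta^+\mid\alpha(iX)=0\},\qquad Z=\sum_{\alpha\in\Delta_p\cup\Delta_n}\fg_\alpha .$$
Finally, $Z_h$ and $Z_l$ are the images of $\fn_h^c$ and $\fn_l^c$ under the projection $\fn^c\to Z$ along the remaining root spaces.

\begin{theorem}[\cite{bt}, Theorem 2]\label{thm:roots}
Let $(G,H,L)$ be a standard triple with $\fg\neq\fh+\fl$. After conjugating $H$ and $L$ by an element of $M_0$, one can find a non-zero $X\in\ft$ which is $B$-orthogonal to $\fh+\fl$. For every such $X$ the following hold.
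\begin{enumerate}
\item The space $Z_h$ has a basis $(S_\alpha)_{\alpha\in\Delta_p}$ with $S_\alpha\in x_\alpha+\sum_{\beta\in\Delta_n}\fg_\beta$.
\item Every $\alpha\in\Delta_p$ restricts on $\fa_h$ to an element of $\Sigma_h$.
\item Let $\gamma\in\Sigma_h$ be positive, and let $W_\gamma$ be the sum of the $\fg_\beta$ with $\beta\in\Delta_0$ and $\beta|_{\fa_h}=\gamma$. Then $\fh_\gamma^c$ has a basis made up of one vector from $S_\alpha+W_\gamma$ for each $\alpha\in\Delta_p$ with $\alpha|_{\fa_h}=\gamma$, together with vectors from $W_\gamma$.
\end{enumerate}
The same is true with $\fl$ in place of $\fh$.
\end{theorem}

Our proof shows more: $X$ must lie in $\fg_\cpt$, and $\Delta_p=\Delta_n=\emptyset$. In particular, for non-compact simple $\fg$ the hypothetical triples described by Theorem \ref{thm:roots} do not exist. The two applications made in \cite{bt} therefore reduce to an inspection of Table \ref{tab}.

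\begin{theorem}[cf. \cite{bt}, Theorem 4, and \cite{mo}]\label{thm:class}
Let $(G,H,L)$ be a standard triple with $\fg$ simple, $H$ non-compact and $H\neq G$. Then $(\fg,\fh_\nc,\fl_\nc)$ appears in Table \ref{tab}, up to isomorphism and the interchange of the two subalgebras. If $\fg$ is split, or if $\fh$ and $\fl$ are both split, it appears in one of the first five rows.
\end{theorem}

Following \cite{bt}, we call a semisimple subalgebra {\it proper R-regular} if it lies in a reductive subalgebra $\fr$ which is normalized by $\fa$ and satisfies $\rank_{\mathbb{R}}\fr<\rank_{\mathbb{R}}\fg$.

\begin{theorem}[\cite{bt}, Theorem 3]\label{thm:regular}
If $\fg$ is simple, $H$ is non-compact and $\fh$ is proper R-regular, then $G/H$ has no standard compact Clifford-Klein form.
\end{theorem}

The wording in \cite{bt} omits ``standard'' and ``non-compact'', but Theorem \ref{thm:regular} is the statement proved there. For compact $H$ compact forms always exist \cite{borel}. We make no claim about non-standard forms.

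\section{Preliminaries}

\subsection{Reductive subalgebras and compact real forms}
Besides the Peter-Weyl theorem, the proof of Theorem \ref{thm:main} uses the following classical facts.
\begin{enumerate}
\item[(A)] Every semisimple subalgebra of $\fg$ is preserved by some Cartan involution of $\fg$ \cite{mostow}. Any two Cartan involutions are conjugate under $\Ad(G)$ \cite{knapp}.
\item[(B)] A connected Lie group with a compact semisimple Lie algebra is compact. Every finite-dimensional complex representation of a compact real form of a connected complex semisimple group extends holomorphically to the complex group \cite{knapp}.
\item[(C)] Let $V$ be a finite-dimensional $\fg$-module. If $H\subset G$ is reductive, then $V$ is completely reducible under $\fh$, and under every ideal of $\fh$. If $N\in\fg$ is {\it nilpotent}, meaning that $\ad N$ is nilpotent, then $N$ acts nilpotently on $V$ \cite[Chapter I, \S6]{bou}.
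\end{enumerate}
Note that the nilpotent elements of $\fg_\nc$ span $\fg_\nc$. Indeed, their span is $\Ad(G)$-invariant, so it is an ideal, and it contains the restricted root vectors of each non-compact simple ideal. Note also that $\fh_\nc\subset\fg_\nc$, because a non-compact simple Lie algebra has no non-zero homomorphism to a compact one.

\subsection{Decompositions of compact groups}
The next lemma is a classical consequence of Frobenius reciprocity. We include its proof.

\begin{lemma}\label{lem:compact}
Let $U_1,U_2$ be closed subgroups of a compact connected Lie group $U$, and suppose that $\fu\neq\fu_1+\fu_2$. Then some non-trivial irreducible finite-dimensional complex representation $V$ of $U$ satisfies $V^{U_1}\neq0$ and $V^{U_2}\neq0$.
\end{lemma}

\begin{proof}
The $U_2$-orbit of the base point of $U/U_1$ is a compact submanifold with tangent space $(\fu_1+\fu_2)/\fu_1$, so it is not all of $U/U_1$. The distance to this orbit, in a $U$-invariant Riemannian metric, is a non-constant continuous $U_2$-invariant function $\varphi$.

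By the Peter-Weyl theorem, the orthogonal complement of the constants in $L^2(U/U_1)$ is a Hilbert sum of non-trivial irreducible finite-dimensional representations, which consist of continuous functions. The projection of $\varphi$ to one of them, say $V$, is non-zero, and it is fixed by $U_2$. Evaluation at the base point is a non-zero $U_1$-invariant linear form on $V$. Since $V$ is unitary, $V^{U_1}\neq0$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

\begin{proposition}\label{prop:sum}
Let $H,L\subset G$ be reductive, and let $G=LCH$ with $C$ compact. If some Cartan involution $\theta$ preserves both $\fh_\nc$ and $\fl_\nc$, then $\fg_\nc=\fh_\nc+\fl_\nc$.
\end{proposition}

\begin{proof}
We can absorb into $C$ the compact simple factors of $H$ and $L$, as well as representatives of their components. Thus we may assume that $H$ and $L$ are connected, with $\fh=\fh_\nc\oplus\fz(\fh)$ and $\fl=\fl_\nc\oplus\fz(\fl)$. Suppose that $\fg_\nc\neq\fh_\nc+\fl_\nc$.

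{\it Step 1: a representation.} Let $\fg=\fk+\fp$ be the Cartan decomposition given by $\theta$. Intersecting $\fk+i\fp$ with $\fg_\nc^c$, $\fh_\nc^c$ and $\fl_\nc^c$, we obtain compact real forms $\fu$, $\fu_h$ and $\fu_l$ of these three algebras. Comparing complexifications, we see that $\fu\neq\fu_h+\fu_l$. By (B), the corresponding connected subgroups $U,U_h,U_l$ of $\Int(\fg_\nc^c)$ are compact.

Let $V$ be the representation of $U$ provided by Lemma \ref{lem:compact}. It extends to $\Int(\fg_\nc^c)$ by (B), so $G$ acts on $V$ through $\Ad$. As a $\fg_\nc$-module $V$ is irreducible and non-trivial, and
$$V^{\fh_\nc}=V^{U_h}\neq0,\qquad V^{\fl_\nc}=V^{U_l}\neq0 .$$

{\it Step 2: a bounded function.} The abelian algebra $\fz(\fh)$ has a common eigenvector $v\in V^{\fh_\nc}$. The line $\mathbb{C}v$ is $\fh$-invariant, and by (C) it has an invariant complement. Hence there is a projection $P(x)=v^*(x)v$ onto this line, with $v^*\in V^*$, which commutes with $H$. In the same way we get a rank one projection $Q(x)=w^*(x)w$ which commutes with $L$. For $g\in G$ put
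$$F(g)=\tr(QgPg^{-1})=w^*(gv)\cdot v^*(g^{-1}w).$$
Then $F(lgh)=F(g)$ for $l\in L$ and $h\in H$. Therefore $F(G)=F(C)$, and $F$ is bounded.

Both factors of $F$ are analytic on the connected group $G$. Since $V$ is irreducible, neither vanishes identically. Hence the set $\Omega=\{g\in G\mid F(g)\neq0\}$ is dense in $G$.

{\it Step 3: the contradiction.} Let $g\in\Omega$ and let $N\in\fg_\nc$ be nilpotent. Then
$$F(g\exp tN)=w^*(ge^{tN}v)\cdot v^*(e^{-tN}g^{-1}w)$$
is a product of two non-zero polynomials in $t$. The product is bounded on $\mathbb{R}$, so both are constant. Differentiating the first at $t=0$ gives $w^*(gNv)=0$. By density this holds for all $g\in G$, and irreducibility yields $Nv=0$. Since the nilpotent elements span $\fg_\nc$, we get $\fg_\nc v=0$. This is impossible in a non-trivial irreducible $\fg_\nc$-module.
\end{proof}

\begin{remark}
The second factor of $F$ serves only to cancel the characters of the centers. If $\fh$ and $\fl$ are semisimple, as they are assumed to be in \cite{bt}, the function $w^*(gv)$ is already invariant and can be used in place of $F$.
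\end{remark}

\subsection{Completion of the proof}
Proposition \ref{prop:sum} is all that Theorem \ref{thm:roots} requires. For Theorem \ref{thm:main} we show that
\begin{equation}\label{eq:all}
\fg_\nc=\fl_\nc+\Ad(g)\fh_\nc\qquad\text{for every }g\in G.
\end{equation}
Neither \eqref{eq:all} nor co-compactness is affected when $H$ is replaced by a conjugate. By (A) we may therefore assume that one Cartan involution $\theta$ preserves $\fh_\nc$ and $\fl_\nc$.

Let $P_h$ and $P_l$ be the orthogonal projections of $\fg_\nc$ onto $\fh_\nc$ and $\fl_\nc$ for the inner product $-B(\cdot,\theta\,\cdot)$. They are also the $B$-orthogonal projections, so they commute with $\Ad(H)$ and $\Ad(L)$, respectively. Consider the determinant on $\fg_\nc$
$$D(g)=\det\bigl(P_l+\Ad(g)P_h\Ad(g)^{-1}\bigr).$$
It satisfies $D(lgh)=D(g)$, so it is bounded. For nilpotent $N\in\fg_\nc$ the polynomial $D(g\exp tN)$ is then constant in $t$. The operators $e^{t\ad N}$ generate $\Ad(G)|_{\fg_\nc}$, so $D$ is constant.

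By Proposition \ref{prop:sum} the operator $P_l+P_h$ is positive definite. Thus $D(g)=D(e)\neq0$ for all $g$. The image of $P_l+\Ad(g)P_h\Ad(g)^{-1}$ lies in $\fl_\nc+\Ad(g)\fh_\nc$, and \eqref{eq:all} follows.

If $\fg=\fg_\nc$, then \eqref{eq:all} shows that every $L$-orbit in $G/H$ is open. As $G/H$ is connected, there is only one orbit. \hfill$\square$

\section{Proof of Theorem \ref{thm:roots}}
By Proposition \ref{prop:sum} we have $\fg_\nc\subset\fh+\fl$. Hence the $B$-orthogonal complement of $\fh+\fl$, which is non-zero by assumption, lies in $\fg_\cpt$. If $G$ has no compact factors, this is a contradiction and there is nothing left to prove.

In general $\fg_\cpt$ is an ideal of $\fm_0$, so $\ft\cap\fg_\cpt$ is a Cartan subalgebra of $\fg_\cpt$. Some $m\in\exp\fg_\cpt\subset M_0$ therefore moves a non-zero vector of the complement into $\ft$. Since $\Ad(m)$ commutes with $\theta$ and fixes $\fa+\fn$ pointwise, conjugation by $m$ respects all the choices made. This proves the existence of $X$.

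Any such $X$ lies in $\fg_\cpt$, and so commutes with $\fn\subset\fg_\nc$. It follows that $\Delta_m^+\subset\Delta_0$, that $\Delta_p=\Delta_n=\emptyset$, and that $Z=0$. Assertions 1 and 2 hold with the empty basis. Moreover, $W_\gamma$ contains the whole $\gamma$-weight space of $\fa_h$ in $\fn^c$. Hence $\fh_\gamma^c\subset W_\gamma$, which is assertion 3. The same argument applies to $\fl$. \hfill$\square$

\section{Proof of Theorem \ref{thm:class}}
Since $H$ is non-compact, so is $G$, and Theorem \ref{thm:main} gives $\fg=\fh_\nc+\fl_\nc$. The action is proper, so the stabilizer $H\cap L$ is compact, and therefore $L\neq G$. Also $H\neq G$ by assumption. Thus $\fh_\nc$ and $\fl_\nc$ are proper subalgebras, and Theorem \ref{thm:table} applies. None of the three algebras in the last row of Table \ref{tab} is split. \hfill$\square$

The algebras $\fh$ and $\fl$ are obtained from $\fh_\nc$ and $\fl_\nc$ by adding subalgebras of their centralizers. These are given by the next lemma, which accounts for the additional rows of \cite[Table 1]{bt}. (The rows there with $\fg=\mathfrak{so}(4,4)$ correspond to $n=1$ in our third row.)

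\begin{lemma}\label{lem:centr}
In each row of Table \ref{tab} the centralizer of $\fh$ in $\fg$ is zero, and the centralizer of $\fl$ is the algebra in the last column. Its elements have purely imaginary eigenvalues on the defining module of $\fg$.
\end{lemma}

\begin{proof}
The algebra $\fg$ consists of the traceless operators on its defining module $E$ which are skew for a non-degenerate form. Under either subalgebra, $E$ is the orthogonal sum of a non-trivial irreducible module $E_1$ and a trivial module $E_0$. Here $E_0$ is zero, a non-isotropic line or, for $\mathfrak{so}(1,4)\subset\mathfrak{so}(3,4)$, a definite plane. The centralizer preserves both summands.

By Schur's lemma the commutant on $E_1$ is the ground field of $E$, with two exceptions. It is $\mathbb{C}$ for $\mathfrak{su}(1,n)\subset\mathfrak{so}(2,2n)$ and $\mathbb{H}$ for $\mathfrak{sp}(1,n)\subset\mathfrak{so}(4,4n)$, and in these cases its skew elements are the imaginary ones. Keeping the traceless skew operators, we obtain the stated centralizers and eigenvalues.
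\end{proof}

\section{Proof of Theorem \ref{thm:regular}}
Let $\fr\supset\fh$ be as in the definition, and put $\fs=[\fr,\fr]$, so that $\fh\subset\fs$. The algebra $\fa$ acts on $\fs$ by commuting derivations which are diagonalizable over $\mathbb{R}$. They are inner, since $\fs$ is semisimple. Hence they form a space of dimension at most $\rank_{\mathbb{R}}\fs<\dim\fa$, and some non-zero $A\in\fa$ centralizes $\fh$. In particular $H\neq G$.

Suppose that $(G,H,L)$ is a standard triple. By Theorem \ref{thm:class}, $\fh_\nc$ is one of the two subalgebras in a row of Table \ref{tab}. By Lemma \ref{lem:centr}, the eigenvalues of $A$ on the defining module are purely imaginary. But an element of $\fa$ is diagonalizable with real eigenvalues, so $A=0$, a contradiction. \hfill$\square$

\section{Comparison with known results}
Standard compact Clifford-Klein forms were classified for irreducible symmetric spaces in \cite{tojo} and for exceptional groups in \cite{bjt}. The paper \cite{bt2} treats absolutely simple $\fg$ when one of $\fh^c,\fl^c$ is regular, or when $\fh$ and $\fl$ are both absolutely simple. It combines Theorem \ref{thm:roots} with Dynkin's classification of maximal subalgebras. The result closest to Theorem \ref{thm:main} is the following.

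\begin{theorem}[\cite{mo}, Proposition 2.4]\label{thm:mo}
Let $G$ have no compact factors, and let $H,L\subset G$ be reductive. If the action of $L$ on $G/H$ is proper and co-compact, then it is transitive, and the identity components of $H$ and $L$ have compact centers.
\end{theorem}

Thus the answer to Question \ref{q}, and the classification which follows from it, are due to Mehdi and Olbrich. The contribution of this article is the proof, together with the removal of properness from the transitivity statement.

Both earlier arguments begin with structural consequences of properness and co-compactness. In \cite{bt}, Kobayashi's dimension formula \cite[Theorem 4.7]{kob} leads to a splitting $\fn=\fn_h\oplus\fn_l$. One then studies the isotropic subspaces of a Hermitian form by means of root systems. The proof in \cite{mo} combines such consequences for the non-compact parts of $\fg,\fh,\fl$ with the fundamental group of the Lagrangian Grassmannian $U(n)/O(n)$.

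Here these steps are replaced by Lemma \ref{lem:compact} and Proposition \ref{prop:sum}, which use no result on proper actions or Clifford-Klein forms, no root combinatorics and no symplectic topology. Onishchik's classification enters only in Theorems \ref{thm:class} and \ref{thm:regular}, where \cite{bt} uses it as well.

The ingredients of the proof are old. Passing to compact real forms is Onishchik's method for studying decompositions \cite{on}, and it was applied to Clifford-Klein forms by Kobayashi and Ono \cite{kob-o}. The passage from $\fg=\fh+\fl$ to transitivity is also a case of \cite[Theorem 3.1]{on}. The analogue of Lemma \ref{lem:compact} for complex reductive groups follows from Luna's theorem on closed double cosets \cite{luna}. Polynomial behavior along unipotent subgroups is a familiar tool in proofs of the Borel density theorem, such as \cite{dani}. To our knowledge these ideas have not been combined before to answer Question \ref{q}.

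Finally, transitivity fails if either reductivity or the absence of compact factors is dropped. The trivial group acts co-compactly, but not transitively, on $G/H$ when $H$ is a proper parabolic subgroup. It does the same when $G=H\times SU(2)$.

\end{document}
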